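\documentclass{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref} \hypersetup{colorlinks=true, citecolor=blue, linkcolor=black}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title{An elementary proof of the Berry--Esseen to super-exponential interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\U$ be a Haar distributed unitary matrix of size $n$, let $m\le n$ and put $N=\lfloor n/m\rfloor$. Courteaut, Johansson and Lambert proved that $\frac{1}{\sqrt m}\tr\U^m$ is within a constant times $\Gamma(N+2)^{-1}m^{-N}N^{1/4}\sqrt{\log n}$ of a complex Gaussian in total variation. We give a short elementary proof, with smaller constants, which covers all $n\ge 66$ and $1\le m\le n$ at once. Small frequencies are handled by Cramer's rule for a finite Toeplitz matrix, and all other frequencies by one M\"obius substitution in Weyl's integral. For $m=1$, we also recover the lower bound and the $L^2$ asymptotics.
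\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Results}

\subsection{Background and problem.}
Let $\U$ be drawn from Haar measure on the unitary group $\mathbb{U}(n)$. Diaconis and Shahshahani \cite{DS} discovered that the moments of $\frac{1}{\sqrt m}\tr\U^m$ agree with those of a complex Gaussian up to an order proportional to $n/m$. For fixed $m$, Johansson \cite{J97} showed that the convergence in total variation is super-exponentially fast, and a multivariate version was obtained by Johansson and Lambert \cite{JL}. At the other extreme, the eigenvalues of $\U^n$ are independent, see Rains \cite{Rains03}, and the rate for $m=n$ is only $1/n$.

Courteaut, Johansson and Lambert \cite{CJL} found an explicit bound which connects these two regimes. Their proof treats three ranges of frequencies when $m=1$ and, in a separate argument, four ranges when $m\ge2$. It relies on the Borodin--Okounkov formula \cite{GC,BO} and trace expansions of Fredholm determinants, on a change of variables inequality from \cite{JL}, on Krasikov's uniform bounds for Bessel functions \cite{Krasikov}, and on computer evaluation of the constants. Recently, Irfan \cite{Irfan} determined the leading asymptotics of the total variation distance in several regimes. That work also uses the Borodin--Okounkov formula, along with the determinant estimates of \cite{CJL}.

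Our aim is to prove the unitary theorems of \cite{CJL}, explicit constants included, without these tools. The orthogonal and symplectic groups, which are also studied in \cite{CJL}, are not considered here.

\subsection{Results for the unitary group.}
We write $p_{n,m}$ for the density of $\frac{1}{\sqrt m}\tr\U^m$ and $p_n=p_{n,1}$. The standard complex Gaussian $\boldsymbol\gamma_\C$ has density $\phi_\C(z)=e^{-|z|^2}/\pi$.

\begin{thm}\label{thm:upper}
Let $n\ge 66$, $1\le m\le n$ and $N=\lfloor n/m\rfloor$. Then
\[
\big\|p_{n,m}-\phi_\C\big\|_{L^1}\le 11\,\frac{(N+1)^{1/4}\sqrt{\log n}}{\Gamma(N+2)\,m^N}.
\]
\end{thm}

This contains \cite[Theorem 1.3]{CJL}, where $m\ge2$, $n\ge700$ and the constant is $12$. Since $11(n+1)^{1/4}\le 19n^{1/4}$, it also contains the upper bound of \cite[Theorem 1.1]{CJL}, which is the case $m=1$. The lower bound of that theorem is the next result, with $1/300$ improved to $1/6$.

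\begin{thm}\label{thm:lower}
If $n\ge66$, then
\[
\big\|p_n-\phi_\C\big\|_{L^1}\ge\frac{1/6}{\Gamma(n+2)\sqrt{n+1}}.
\]
\end{thm}

The same estimates identify the size of the $L^2$-distance.

\begin{thm}\label{thm:asymp}
As $n\to\infty$,
\[
4\pi^2\big\|p_n-\phi_\C\big\|_{L^2}^2\sim\frac{2e^4\sqrt\pi}{\Gamma(n+2)^2\sqrt n}.
\]
\end{thm}

This is \cite[Theorem 1.2]{CJL}. In the arXiv version, whose numbering we follow, the asymptotics are derived for the characteristic functions and the Plancherel factor $4\pi^2$ is missing from the statement.

Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper}, and the other two theorems in Section~\ref{sec:sharp}. All numerical constants can be checked by hand.

\subsection{Notation and ideas of the proof}\label{sec:not}
Let $\E_n$ denote expectation on $\mathbb U(n)$, let $z_j=e^{\ii\theta_j}$ be the eigenvalues of $\U$, and let $\T$ be the unit circle. We take two classical facts from random matrix theory. The first is Weyl's integration formula together with the Heine--Szeg\H{o} identity, see \cite{Meckes}. For a continuous function $\omega$ on $\T$ with Fourier coefficients $\widehat\omega_k$,
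\begin{equation}\label{Weyl}
\E_n\Big[\prod_{j=1}^n\omega(z_j)\Big]
=\frac1{n!}\oint_{\T^n}\prod_{j\ne l}(z_l-z_j)\prod_{j=1}^n\frac{\omega(z_j)\,\dd z_j}{2\pi\ii\, z_j^{\,n}}
=\det T_n(\omega),
\end{equation}
where $T_n(\omega)=(\widehat\omega_{j-l})_{j,l=0}^{n-1}$. The second is
\begin{equation}\label{moments}
\E_n|\tr\U|^{2j}\le j!,\qquad\text{with equality if } j\le n .
\end{equation}
Indeed, this moment is the dimension of the commutant of $\mathbb U(n)$ in $(\C^n)^{\otimes j}$. The commutant is spanned by the $j!$ permutations of the factors, and these are linearly independent if $j\le n$; see \cite{DS,Rains98}.

Since $e^{\ii\varphi}\U$ has the same law as $\U$, we have for $\rho\in\C$,
\[
D_k(\rho)\coloneqq\E_k\big[e^{2\ii\rho\Re\tr\U}\big]=\sum_{j\ge0}\frac{(-\rho^2)^j}{j!^2}\,\E_k|\tr\U|^{2j}.
\]
By \eqref{moments}, it follows that for real $\rho$,
\begin{equation}\label{limit}
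\lim_{k\to\infty}D_k(\rho)=e^{-\rho^2}\qquad\text{and}\qquad 0<D_k(\ii\rho)\le e^{\rho^2}.
\end{equation}

The $(j,l)$ entry of the Toeplitz matrix with symbol $\omega(z^m)$ vanishes unless $j\equiv l \pmod m$. Sorting the indices by residue class makes this matrix block diagonal, so
\begin{equation}\label{blocks}
\E_n\Big[\prod_{j=1}^n\omega(z_j^m)\Big]=\prod_{\ell=1}^{m}\det T_{N_\ell}(\omega),\qquad N_\ell\in\{\lfloor n/m\rfloor,\lfloor n/m\rfloor+1\},
\end{equation}
where an empty determinant equals $1$. This is the unitary case of Rains' theorem \cite{Rains03}. From \eqref{limit} and \eqref{blocks} we get, for all $n,m\ge1$ and $\lambda\in\R$,
\begin{equation}\label{subgauss}
\E_n\big[e^{2\lambda\Re\tr\U^m}\big]\le e^{m\lambda^2}.
\end{equation}

Let $X=\frac1{\sqrt m}\tr\U^m$. Its law is rotation invariant, so by \eqref{blocks} its characteristic function is
\begin{equation}\label{Phi}
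\E_n\big[e^{\ii\Re(\zeta X)}\big]=\Phi\big(|\zeta|^2/4\big),\qquad \Phi(t)=\prod_{\ell=1}^m D_{N_\ell}\big(\sqrt{t/m}\big).
\end{equation}
For $\boldsymbol\gamma_\C$, the corresponding function is $e^{-t}$. Plancherel's theorem reads
\begin{equation}\label{Planch}
\pi\big\|p_{n,m}-\phi_\C\big\|_{L^2}^2=\int_0^\infty\big|\Phi(t)-e^{-t}\big|^2\dd t ,
\end{equation}
and finiteness of the right-hand side shows in particular that $X$ has a density.

As in \cite{J97,JL,CJL}, we pass from $L^1$ to $L^2$ by truncation and then split the integral \eqref{Planch}. The simplification lies in how $D_k$ is estimated.
\begin{itemize}
\item For small $\rho$, we compare $D_{k-1}$ with $D_k$ by Cramer's rule and let $k\to\infty$. The use of Wiener--Hopf factorization for finite Toeplitz systems goes back to Baxter \cite{Baxter}. An exact formula for $D_{k-1}/D_k$ is due to Widom \cite{Widom}, and Basor and Widom \cite{BW} derived the Borodin--Okounkov formula from it. We need only an inequality, which has a direct proof of a few lines.
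\item For all other $\rho$, we move the contours in \eqref{Weyl} off the unit circle. This idea is Johansson's \cite{J88,J97}. Here we move them by a M\"obius map, under which the Vandermonde determinant is well known to be covariant, so no pair interaction is created. The outcome is a determinant with a positive symbol, from which both the Gaussian bound and the decay at infinity can be read off.
\end{itemize}

\section{Upper bounds: Proof of Theorem \ref{thm:upper}}\label{sec:upper}

Throughout, $n\ge66$ and $1\le m\le n$. We set
\[
N=\lfloor n/m\rfloor,\qquad M=N+1\ge2,\qquad \eps=\frac{1}{M!\,m^N},
\]
so that $mN\le n<mM\le2n$. The sequence $(N+1)!/N^N$ starts at $2$, and its successive ratios $\frac{N+2}{N+1}(1+\frac1N)^{-N}$ are at most $3/4$. Hence
\begin{equation}\label{eps}
1/\eps\le\tfrac83\,(3n/4)^N\le n^M .
\end{equation}
The main estimate is the following.

\begin{thm}\label{thm:L2}
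With this notation, $\displaystyle\int_0^\infty\big|\Phi(t)-e^{-t}\big|^2\dd t\le\frac{40\,\eps^2}{\sqrt M}$.
\end{thm}

\subsection{From $L^2$ to total variation: Proof of Theorem~\ref{thm:upper}}
By \eqref{subgauss} and rotation invariance, $\E_n[e^{\Re(wX)}]\le e^{|w|^2/4}$ for $w\in\C$. Averaging over $w=\sqrt2\,\boldsymbol\gamma_\C$, independent of $X$, gives $\E_n[e^{|X|^2/2}]\le\E[e^{|\boldsymbol\gamma_\C|^2/2}]=2$. Choose $L^2=2\log(1/\eps)$. Then $\mathbb P[|X|>L]\le2\eps$ and $\mathbb P[|\boldsymbol\gamma_\C|>L]\le\eps$, while $L^2\le2M\log n$ by \eqref{eps}. The Cauchy--Schwarz inequality on the disc of radius $L$, followed by \eqref{Planch} and Theorem~\ref{thm:L2}, yields
\[
\big\|p_{n,m}-\phi_\C\big\|_{L^1}\le\sqrt\pi\,L\,\big\|p_{n,m}-\phi_\C\big\|_{L^2}+3\eps\le\big(9M^{1/4}\sqrt{\log n}+3\big)\eps .
\]
Since $\log n>4$, this proves Theorem~\ref{thm:upper}. \qed

\subsection{Proof of Theorem~\ref{thm:L2}}
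We use two propositions, which are proved in Sections~\ref{sec:small} and~\ref{sec:large}.

\begin{prop}\label{prop:small}
Let $M\ge2$ and define
\[
\delta(\rho)=\frac43\,\frac{\rho^{2M}}{M!^2}\,e^{2\rho^2/(M+1)},\qquad\eta=\frac{2.4\cdot0.8^M}{M^3}.
\]
If $0\le\rho\le0.3M$, then $\delta(\rho)\le\eta\rho^2$ and
\[
\big|e^{\rho^2}D_k(\rho)-1\big|\le e^{\delta(\rho)}-1\qquad\text{for all }k\ge M-1 .
\]
\end{prop}

\begin{prop}\label{prop:large}
If $k\ge1$ and $0\le a\le(8\rho-k)/10$, then
\[
|D_k(\rho)|\le\E_k\Big[\prod_{j=1}^ke^{-a\sin^2\theta_j}\Big].
\]
\end{prop}

Put $\rho=\sqrt{t/m}$. We cut the integral at $T=0.09\,mM^2$, which corresponds to $\rho=0.3M$.

\medskip\noindent\emph{The range $t\le T$.}
By \eqref{Phi} and Proposition~\ref{prop:small},
\[
|e^t\Phi(t)-1|\le e^{m\delta(\rho)}-1\le m\delta(\rho)\,e^{m\delta(\rho)}\le m\delta(\rho)\,e^{\eta t}.
\]
In other words,
\begin{equation}\label{pointwise}
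\big|\Phi(t)-e^{-t}\big|\le\frac43\,\eps\,\frac{t^M}{M!}\,e^{-(1-\kappa)t},\qquad\kappa=\frac{2}{m(M+1)}+\eta .
\end{equation}
We claim that
\[
(M+2.6)\kappa=\frac2m+\frac{3.2}{m(M+1)}+(M+2.6)\eta\le2.1 .
\]
The middle term is below $0.05$ because $mM>66$. The last term decreases with $M$. It is below $0.9$ for $M=2$, which settles the case $m\ge2$, and below $0.05$ for $M\ge67$, which settles the case $m=1$.

The claim gives $(1-\kappa)^{-1}\le1+\frac{2.1}{M+1/2}$, so that $(1-\kappa)^{-2M-1}\le e^{4.2}<67$. Using $\binom{2M}{M}\le4^M/\sqrt{\pi M}$, we obtain
\begin{equation}\label{low}
\int_0^T\big|\Phi(t)-e^{-t}\big|^2\dd t\le\frac{16}{9}\,\eps^2\binom{2M}{M}\frac{1}{(2-2\kappa)^{2M+1}}\le\frac{16}{9}\,\frac{67\,\eps^2}{2\sqrt{\pi M}}\le\frac{34\,\eps^2}{\sqrt M}.
\end{equation}

\medskip\noindent\emph{The range $t\ge T$.}
Here $N_\ell\le M\le10\rho/3$, so Proposition~\ref{prop:large} applies to every factor of \eqref{Phi} with $a=7\rho/15\ge0.14M$. By \eqref{blocks},
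\[
|\Phi(t)|\le\Psi(a)\coloneqq\E_n\Big[\prod_{j=1}^ne^{-a\sin^2(m\theta_j)}\Big].
\]
We bound the decreasing function $\Psi$ in two ways. First, by \eqref{subgauss} for the power $2m$,
\[
\Psi(b)=e^{-bn/2}\,\E_n\big[e^{\frac b2\Re\tr\U^{2m}}\big]\le e^{-bn/2+mb^2/8}.
\]
Taking $b=0.14M$ and using $mM\le2n$, we get $\Psi(a)^2\le e^{-0.13Mn}$. Second, $\Psi(a)$ is the determinant of a positive definite Toeplitz matrix, so it is at most the product of the diagonal entries. As $\sin\theta\ge2\theta/\pi$ on $[0,\pi/2]$,
\[
\Psi(a)\le\Big(\frac2\pi\int_0^{\pi/2}e^{-a\sin^2\theta}\dd\theta\Big)^n\le a^{-n/2}.
\]
The geometric mean of the two bounds, with weights $1-3/n$ and $3/n$, is
\[
|\Phi(t)|^2\le e^{-0.13M(n-3)}a^{-3}\le(0.9n)^{-2M}a^{-3}.
\]
In the last step we used $e^{0.065(n-3)}\ge0.9n$, which holds at $n=66$ since $e^{4.095}>60$, and hence for larger $n$.

Now $\dd t=2m(15/7)^2a\,\dd a$, so $\int_T^\infty a^{-3}\dd t=2m(15/7)^2/(0.14M)\le66\,n/M$. Also $2T\ge0.18Mn$ and $M\le 2n$, so $\int_T^\infty e^{-2t}\dd t\le\frac nM(0.9n)^{-2M}$. Finally, \eqref{eps} gives $(0.9n)^{-N}\le\frac83(\frac56)^N\eps\le\frac{20}9\eps$. By the triangle inequality in $L^2$,
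\begin{equation}\label{high}
\int_T^\infty\big|\Phi(t)-e^{-t}\big|^2\dd t\le\big(\sqrt{66}+1\big)^2\frac nM(0.9n)^{-2M}\le\frac{84\,(20/9)^2}{0.81\,nM}\,\eps^2\le\frac{8\,\eps^2}{M}.
\end{equation}
Since $34+8/\sqrt2<40$, the theorem follows from \eqref{low} and \eqref{high}. \qed

\subsection{Consecutive Toeplitz determinants: Proof of Proposition~\ref{prop:small}}\label{sec:small}
Fix $\rho\ge0$ and write $D_k=D_k(\rho)$. Let $\psi(z)=e^{\rho(z+1/z)}=\sum_{k\in\Z}I_{|k|}z^k$, so that $1/\psi(z)=\psi(-z)$, and put
\[
I_k=\sum_{j\ge0}\frac{\rho^{k+2j}}{j!\,(k+j)!},\qquad h_k=\sum_{j\ge0}(j+1)I_{k+j}^2 .
\]
The $I_k$ are the modified Bessel functions at $2\rho$, but we use nothing about them beyond this series.

\begin{lemma}\label{lem:step}
If $k\ge2$ and $h_k\le1$, then $|D_{k-1}-D_k|\le h_k|D_k|$.
\end{lemma}

\begin{proof}
By rotation invariance, $D_k=\det T_k(\omega)$ with $\omega(z)=e^{\rho z}e^{-\rho/z}$. Let $P$ be the polynomial of degree less than $k$ whose coefficients form the first column of the adjugate of $T_k(\omega)$. Then $P(0)=D_{k-1}$, and by Cramer's rule the coefficients of $1,z,\dots,z^{k-1}$ in $\omega P$ are $D_k,0,\dots,0$. Thus $\omega P=A+z^kB$, where $A$ is a power series in $1/z$ with constant term $D_k$ and $B$ is a power series in $z$. Write
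\[
\alpha=e^{\rho/z}A=\sum_{j\ge0}\alpha_jz^{-j},\qquad\beta=e^{-\rho z}B=\sum_{j\ge0}\beta_jz^j ,
\]
and note that $\alpha_0=D_k$. Multiplying $\omega P=A+z^kB$ by $e^{\rho/z}$ and by $z^{-k}e^{-\rho z}$, we find
\[
e^{\rho z}P=\alpha+z^k\psi\beta,\qquad z^{-k}e^{-\rho/z}P=z^{-k}\psi^{-1}\alpha+\beta .
\]
The first left-hand side has no negative powers of $z$ and has constant term $D_{k-1}$. The second has only negative powers. For $j\ge0$, compare the coefficients of $z^{-j}$ in the first identity and of $z^j$ in the second. Viewing $\alpha,\beta$ as vectors in $\ell^2$, with first basis vector $\mathrm e_0$, this gives
\[
D_{k-1}\mathrm e_0=\alpha+H\beta,\qquad0=\widetilde H\alpha+\beta,
\]
where $H=(I_{k+j+l})_{j,l\ge0}$ and $\widetilde H=((-1)^{k+j+l}I_{k+j+l})_{j,l\ge0}$. With $\alpha'=\alpha-D_k\mathrm e_0$, which is orthogonal to $\mathrm e_0$, we arrive at
\begin{equation}\label{key}
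(D_{k-1}-D_k)\mathrm e_0-\alpha'=-H\widetilde H\alpha .
\end{equation}
Both $H$ and $\widetilde H$ have Hilbert--Schmidt norm $\sqrt{h_k}$. Therefore
\[
|D_{k-1}-D_k|^2+\|\alpha'\|^2\le h_k^2\big(|D_k|^2+\|\alpha'\|^2\big),
\]
and the terms containing $\alpha'$ can be dropped because $h_k\le1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
The function $\delta(\rho)/\rho^2$ is increasing. Since $M!\ge\sqrt{2\pi M}(M/e)^M$ and $0.09\,e^{2.18}<0.8$, we have $\delta(0.3M)\le\frac{2}{3\pi M}0.8^M$. It follows that for $\rho\le0.3M$,
\begin{equation}\label{delta}
\delta(\rho)\le\eta\rho^2\le0.216\cdot0.8^M/M<0.07 .
\end{equation}
Let $q=\rho/(M+1)<0.3$. Comparing series term by term gives $I_{k+1}\le qI_k$ for $k\ge M$, and $I_M\le\frac{\rho^M}{M!}e^{\rho^2/(M+1)}$. Hence for $k\ge M$,
\begin{equation}\label{sumh}
\sum_{j\ge k}h_j\le\frac{I_k^2}{(1-q^2)^3}\le\frac43I_k^2\le\delta(\rho).
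\end{equation}
So Lemma~\ref{lem:step} applies to every $j\ge M$, and $D_{j-1}=(1+u_j)D_j$ with $|u_j|\le h_j$. By \eqref{limit}, we get $D_{k-1}=e^{-\rho^2}\prod_{j\ge k}(1+u_j)$. Thus
\begin{equation}\label{telescope}
\big|e^{\rho^2}D_{k-1}-1\big|\le\exp\big(\tfrac43I_k^2\big)-1\le e^{\delta(\rho)}-1,\qquad k\ge M. \qedhere
\end{equation}
\end{proof}

\subsection{A M\"obius substitution: Proof of Proposition~\ref{prop:large}}\label{sec:large}
Consider the integral \eqref{Weyl} for $D_k(\rho)$, with $\omega(z)=e^{\ii\rho(z+1/z)}$, and call its variables $w_1,\dots,w_k$. The integrand is holomorphic on $(\C\setminus\{0\})^k$. For $0\le s<1$, the curves
\[
w=\frac{z+\ii s}{1+\ii sz},\qquad z\in\T,
\]
deform $\T$ within $\C\setminus\{0\}$, so we may integrate each $w_j$ over such a curve. We have
\[
w_l-w_j=\frac{(1+s^2)(z_l-z_j)}{(1+\ii sz_l)(1+\ii sz_j)},\qquad\dd w=\frac{(1+s^2)\,\dd z}{(1+\ii sz)^2},\qquad\frac1w=\frac1z\,\frac{1+\ii sz}{1+\ii s/z}.
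\]
Consequently,
\[
\prod_{j\ne l}(w_l-w_j)\prod_{j=1}^k\frac{\dd w_j}{w_j^k}=\prod_{j\ne l}(z_l-z_j)\prod_{j=1}^kJ(z_j)^k\frac{\dd z_j}{z_j^k},\qquad J(z)=\frac{1+s^2}{(1+\ii sz)(1+\ii s/z)},
\]
which means that
\begin{equation}\label{Mobius}
D_k(\rho)=\E_k\Big[\prod_{j=1}^kJ(z_j)^k\,e^{\ii\rho(w_j+1/w_j)}\Big].
\end{equation}
Take $s=\sqrt5-2$, so that $1-s^2=4s$. For $z=e^{\ii\theta}$, we then have
\[
J(z)=\frac{\sqrt5}{2+\ii\cos\theta},\qquad w+\frac1w=2\,\frac{2\cos\theta+\ii}{2+\ii\cos\theta}.
\]
In terms of $y=\sin^2\theta/(4+\cos^2\theta)\ge\frac15\sin^2\theta$, this gives $|J(z)|^2=1+y$ and $\Im(w+1/w)=4y$. Each factor in \eqref{Mobius} therefore has modulus
\[
(1+y)^{k/2}e^{-4\rho y}\le e^{-(4\rho-k/2)y}\le e^{-5ay}\le e^{-a\sin^2\theta}.
\]
This proves Proposition~\ref{prop:large}, and with it Theorem~\ref{thm:upper}. \qed

\section{Sharpness for $\tr\U$: Proof of Theorems \ref{thm:lower} and \ref{thm:asymp}}\label{sec:sharp}

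In this section $m=1$, so that $M=n+1$, $\eps=1/M!$ and $\Phi(\rho^2)=D_{M-1}(\rho)$. Both theorems come from isolating the leading term in \eqref{key}.

\begin{lemma}\label{lem:leading}
If $0\le\rho\le0.3M$ and $q=\rho/(M+1)$, then
\[
\big|e^{\rho^2}D_{M-1}-1+(-1)^MI_M^2\big|\le4\,(q^2+I_M^2)\,I_M^2 .
\]
\end{lemma}

\begin{proof}
Let $G_k=e^{\rho^2}D_k$ and $x=\frac43q^2I_M^2$. By \eqref{delta} and \eqref{sumh}, we have $h_M\le\frac43I_M^2<0.07$ and $h_{M+1}\le x<0.007$. By \eqref{telescope}, $|G_M-1|\le e^x-1\le1.01x$.

Take $k=M$ in \eqref{key}. Then $\|\alpha'\|\le h_M(|D_M|+\|\alpha'\|)$, so $\|\alpha'\|\le2h_M|D_M|$. Moreover, $(H\widetilde H)_{00}=\sum_{l\ge M}(-1)^lI_l^2$ differs from $(-1)^MI_M^2$ by at most $h_{M+1}$. The $\mathrm e_0$-component of \eqref{key} now gives
\[
\big|G_{M-1}-G_M+(-1)^MI_M^2G_M\big|\le(h_{M+1}+2h_M^2)|G_M|\le1.01\big(x+\tfrac{32}9I_M^4\big).
\]
Add $(1-(-1)^MI_M^2)(G_M-1)$, whose modulus is at most $1.09x$, inside the absolute value. This produces the expression in the lemma, with the bound $2.1x+3.6I_M^4\le4(q^2+I_M^2)I_M^2$.
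\end{proof}

\subsection{The lower bound: Proof of Theorem~\ref{thm:lower}}
Take $\rho=\sqrt M$, which is less than $0.3M$ since $M\ge67$. Then $4(q^2+I_M^2)\le4(\frac1{67}+0.07)<\frac12$ and $I_M^2\ge M^M/M!^2$. The $L^1$-distance between two densities dominates the difference of their characteristic functions at any point. So Lemma~\ref{lem:leading} and the inequality $M!\le e\sqrt M(M/e)^M$ give
\[
\big\|p_n-\phi_\C\big\|_{L^1}\ge\big|\Phi(M)-e^{-M}\big|\ge\frac{e^{-M}M^M}{2\,M!^2}\ge\frac{1}{2e\sqrt M\,M!}.
\]
It remains to note that $2e<6$. \qed

\subsection{Exact asymptotics: Proof of Theorem~\ref{thm:asymp}}
Let $W=\{t:|t-M|\le M^{2/3}\}$ and $\rho=\sqrt t$. Uniformly on $W$, as $M\to\infty$, we have $q\to0$ and, by \eqref{delta} and \eqref{sumh}, $I_M\to0$. Also, by dominated convergence,
\[
\frac{M!}{\rho^M}\,I_M=\sum_{j\ge0}\frac{t^jM!}{j!\,(M+j)!}\longrightarrow e .
\]
Lemma~\ref{lem:leading} then shows that $|\Phi(t)-e^{-t}|\sim e^2\eps\,t^Me^{-t}/M!$ uniformly on $W$.

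The gamma distributions with densities proportional to $t^{2M}e^{-2t}$ and to $t^{2M}e^{-2(1-\kappa)t}$ have mean $M+O(1)$ and variance $O(M)$. By Chebyshev's inequality, both give mass $1-o(1)$ to $W$. In view of \eqref{pointwise}, \eqref{low} and \eqref{high}, the complement of $W$ thus contributes $o(\eps^2/\sqrt M)$ to \eqref{Planch}, and
\[
\pi\big\|p_n-\phi_\C\big\|_{L^2}^2\sim\frac{e^4\eps^2}{M!^2}\int_0^\infty t^{2M}e^{-2t}\dd t\sim\frac{e^4\eps^2}{2\sqrt{\pi M}} .
\]
Multiplying by $4\pi$ gives the theorem. \qed

\end{document}
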